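\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}

\begin{document}

\title[The Haagerup property and minimal Cantor {$\ZZ^3$}-systems]{On the Haagerup property for the topological full group of a minimal Cantor {$\ZZ^3$}-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek and Monod showed that the topological full group of a minimal Cantor $\ZZ^2$-action need not be amenable. This leaves open whether the full groups of minimal $\ZZ^d$-actions, and the wobbling groups of $\ZZ^d$, always retain the Haagerup property. We give a negative answer for every $d\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}
A homeomorphism of a Cantor $\ZZ^d$-system belongs to its \emph{topological full group} if it coincides with a translation near every point. When the action is free and minimal, restriction to one orbit embeds this group in the \emph{wobbling group} $W(\ZZ^d)$ of all permutations of $\ZZ^d$ with bounded displacement. For $d=1$ the full group is then amenable by a theorem of Juschenko--Monod~\cite{JM}, whereas for $d=2$ Elek--Monod~\cite{EM} found one that contains a non-abelian free group.

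\medskip
Free groups still enjoy a weak form of amenability. A discrete group has the \emph{Haagerup property} if the constant function~$1$ is a pointwise limit of positive definite functions that vanish at infinity~\cite{CCJJV}. Does $W(\ZZ^d)$ have this property? (For $d=1$ we believe that the question is due to Cornulier.) The usual obstruction is absent, since Juschenko--de la Salle~\cite{JS} proved that $W(\ZZ^d)$ has no infinite Kazhdan subgroup. The right-angled Artin groups, which embed in $W(\ZZ)$ by a result of Salo~\cite{Salo}, all have the Haagerup property. Full groups with Kazhdan's property do exist, for instance the higher Brin--Thompson groups~\cite{FSS}, but their orbits grow exponentially. To our knowledge, the question was open for every~$d$.

\begin{theorem}\label{main}
For every $d\geq 3$ there is a free minimal Cantor $\ZZ^d$-action whose topological full group does not have the Haagerup property. In particular, $W(\ZZ^d)$ does not have it.
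\end{theorem}

We use the method of~\cite{EM}: involutions are defined by an edge-colouring, a witness is built for each of countably many requirements, and all witnesses are planted with bounded gaps so that they survive in a minimal subsystem. There, a witness is a line that detects one word. Here it is a family of finite three-dimensional graphs that can be crossed even when an opponent forbids two thirds of the involutions at each step.

Several other ideas are borrowed. Passing to spectral measures on the dual of an abelian normal subgroup is classical, see~\cite{Burger, CI}. Lemma~\ref{lem:prune} is a mass transport argument in the style of~\cite{Haggstrom}. The maps of Lemma~\ref{lem:maps} are a random version of the ``somewhere condensers'' of~\cite{BKSSW}, and maintaining a set of inputs with well-spread marginals is the technique of~\cite{RM}. The multi-scale choice of a route is modelled on the solutions of Conway's angel problem in dimension three~\cite{BL, Kutz}.

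\medskip
The last section expands on the following points.

\medskip\noindent
\textbf{1.} The theorem provides a finitely generated simple sofic subgroup of $W(\ZZ^3)$ without the Haagerup property.

\smallskip\noindent
\textbf{2.} The obstruction comes from an elementary abelian group of lamps, although lamplighter groups over free groups do have the Haagerup property.

\smallskip\noindent
\textbf{3.} We do not settle the cases of $W(\ZZ)$ and $W(\ZZ^2)$.

\section{Proof of the Theorem}
It suffices to treat $d=3$, since we can then take the product with a free minimal Cantor $\ZZ^{d-3}$-system. Fix the constants
$$r=20000,\quad w=r/2,\quad b=rw^2,\quad p=73,\quad \Lambda=2^{4b+1}144^9,\quad \kappa=3r\log\Lambda$$
and a set $Q$ of $\lceil 2000\kappa\rceil$ letters. We shall use Hoeffding's inequality: the average of $N$ independent $[0,1]$-valued random variables exceeds its expectation by more than $\varepsilon$ with probability at most $e^{-2N\varepsilon^2}$, and likewise from below.

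\medskip
The points of $\ZZ^3$ will be called \emph{cells}, and the third coordinate points downwards. The \emph{box} of level $k\geq0$ with \emph{column} $c\in\ZZ^2$ and \emph{layer} $j\in\ZZ$ is the set of cells
$$\big(w^kc+[0,w^k)^2\big)\times\big(r^kj+[0,r^k)\big).$$
A box of level $k+1$ splits into $b$ boxes of level $k$, its \emph{children}, which we number in a translation-invariant way. The first child of any box is called a \emph{hole}. A sub-box of a box $B$ is \emph{present} in $B$ unless it lies in a hole properly contained in $B$.

Let $E$ be the set of the six unit vectors of $\ZZ^3$. Put $S_0=E^Q$ and $S_{k+1}=S_k^r$. The elements of $S_k$ are the \emph{seeds} of level $k$.

\begin{lemma}\label{lem:maps}
For each $k$ there are maps $f_1,\ldots,f_b\colon S_{k+1}\to S_k$, each with fibres of constant size, with the following property. Given a set $I$ of $3r$ indices and subsets $U_i\subseteq S_k$ for $i\in I$, the proportion of $s\in S_{k+1}$ such that $f_i(s)\in U_i$ for all $i\in I$ is at most
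$$|S_k|^{-r/4}+\prod_{i\in I}\frac{|U_i|}{|S_k|}.$$
\end{lemma}

\begin{proof}
Give $S_k$ an abelian group structure. For $s=(s_1,s')\in S_k\times S_k^{r-1}$ put $f_i(s)=s_1+h_i(s')$, where all values $h_i(s')$ are independent and uniform. Fix $I$ and the sets $U_i$. The proportions of suitable $s_1$, for the various $s'$, are independent random variables with expectation $\prod_i|U_i|/|S_k|$. Hence the bound fails with probability at most $\exp(-2|S_k|^{r/2-1})$. There are at most $2^{b+3r|S_k|}$ choices for $I$ and the $U_i$, so with positive probability it never fails.
\end{proof}

To each $K\geq1$ and $x\in S_K$ we associate a finite graph $Y_x$. Take the box of level $K$ at the origin and give it the seed $x$. Whenever a box has seed $s$, give its $i$-th child the seed $f_i(s)$. We write $s_B(x)$ for the resulting seed of a box $B$; it is uniformly distributed if $x$ is. The seed of a cell is a map $Q\to E$.

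Every present cell $v$ carries seven vertices: a \emph{centre} and one \emph{port} for each $e\in E$. The centre is joined to each port by a \emph{spoke}. If $v+e$ is present too, the port $e$ of $v$ is joined to the port $-e$ of $v+e$ by a \emph{link}. We colour the edges by sets of letters. The spoke of $v$ in direction $e$ carries $a\in Q$ if the seed of $v$ sends $a$ to $e$, and a link carries $a$ if neither of the two adjacent spokes does. Thus the edges carrying a given letter are pairwise disjoint.

A \emph{bottom box} of $Y_x$ is a present box of level $k\geq1$ that meets the lowest layer of cells. Its \emph{address} is the symbol $*$ if $k=K$, and the pair $(i,s)$ if it is the $i$-th child of a box with seed $s$. Put $L_k=r^k-r^{k-1}$ and let $\Theta$ be an alphabet of $2b|S_0|^{2r}$ symbols. Since $r^{k+1}\leq 2rL_k$, we can fix for each $k$ an injection of $\{*\}\sqcup(\{1,\ldots,b\}\times S_{k+1})$ into $\Theta^{L_k}$. The image of the address of a bottom box is its \emph{code}. For $1\leq i\leq L_k$, the links descending from the $i$-th layer of cells of a bottom box of level $k$ are \emph{tagged} with the $i$-th symbol of its code. In this way every vertical link receives exactly one tag, and no other edge is tagged.

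\medskip
Let $Y$ be the disjoint union of the vertex sets of all these graphs. Each element $g=(a,\omega)$ of the finite set $\Gamma=Q\times(\FF_p^\times)^\Theta$ defines an involution of $Y\times\FF_p$, as follows. If an untagged edge $yy'$ carries $a$, then $g$ exchanges $(y,z)$ and $(y',z)$. If a link with tag $\eta$ descends from $y$ to $y'$ and carries $a$, then $g$ exchanges $(y',z)$ and $(y,\omega(\eta)z)$. All other points are fixed.

We identify a function $m\colon Y\to\FF_p$ with the permutation $(y,z)\mapsto(y,z+m(y))$. Its conjugate by $g$ is again such a function, denoted by $g\cdot m$. Consider a seed $s$ of level $k\geq1$, a position $u$ of a vertex relative to a box of level $k$, and a word $\theta$ over $\Theta$ of length at most $L_k$. Define $m(u,s,\theta)$ as the indicator function of the set of all vertices of $Y$ that occupy the position $u$ in a bottom box of level $k$ whose seed is $s$ and whose code ends with $\theta$.

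These functions satisfy three identities. Suppose that the positions $u,u'$ are joined by an edge that carries $a$ when the seed of the box is $s$, and let $g=(a,\omega)$. If the edge is untagged, then
\begin{equation}\label{eq:plain}
g\cdot m(u',s,\theta)=m(u,s,\theta).
\end{equation}
If it is a link descending from $u$ in the $i$-th layer, where $i\leq L_k$, and if $\theta$ has length $L_k-i$, then
\begin{equation}\label{eq:read}
g\cdot m(u',s,\theta)=\sum_{\eta\in\Theta}\omega(\eta)\,m(u,s,\eta\theta).
\end{equation}
Finally, suppose that $k\geq2$ and that $u$ lies in the $i$-th child, which is a bottom box. If $\bar u$ is the position of $u$ relative to this child and $\theta$ encodes the address $(i,s)$, then
\begin{equation}\label{eq:zoom}
m(u,s,\varnothing)=m(\bar u,f_i(s),\theta).
\end{equation}

Let $H$ be the countable group generated by $\Gamma$ and all $m(u,s,\theta)$. The conjugates of the latter generate an elementary abelian normal subgroup $M$. We shall prove that $H$ does not have the Haagerup property. Let us first explain why this implies Theorem~\ref{main}.

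\bigskip
The Haagerup property passes to increasing unions~\cite[6.1.1]{CCJJV}, so some finitely generated subgroup $G<H$ fails to have it. Enumerate the graphs $Y_x$ and choose integers $k_1<k_2<\cdots$ such that the level of the $i$-th graph is at most $k_i$. In every hole of level $k_i$ in $\ZZ^3$, place a copy of the $i$-th graph on a present sub-box of the appropriate level, always in the same way. The cells of such a copy lie in a hole of level $k_i$ and in no hole of smaller level. Therefore all the copies are disjoint, and each graph occurs periodically.

Every element of $G$ preserves each $Y_x\times\FF_p$ and has bounded displacement. Hence $G$ acts on $\ZZ^3\times F$, where $F$ is a set of $7p$ elements, by acting on each copy and fixing all other points. Fix a finite symmetric generating set of $G$. Record at each cell how the generators move the points above it, that is, the displacement in $\ZZ^3$ and the new element of $F$. This is a configuration over a finite alphabet; let $\Omega$ be its orbit closure. Each $\sigma\in\Omega$ defines an action of $G$ on $\ZZ^3\times F$, because every relation of $G$ is a closed translation-invariant condition. This action is faithful, since $\sigma$ contains a copy of every $Y_x$.

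Let $\Sigma$ be a minimal subsystem of the product of $\Omega$ with some free $\ZZ^3$-subshift. Then $G$ acts on $\Sigma\times F$ by following the point above the origin and translating it back above the origin. The action is faithful because $\Sigma$ is free. Now identify $F$ with $\{1,\ldots,7p\}$. Let the first generator of $\ZZ^3$ act on $\Sigma\times F$ by increasing the second coordinate, except that it sends $(\sigma,7p)$ to $(\sigma',1)$, where $\sigma'$ is the translate of $\sigma$ by this generator. The other two generators act on $\Sigma$ alone. We obtain a free minimal $\ZZ^3$-subshift whose topological full group contains $G$, as required.

\bigskip
We turn to $H$. The involutions act on the compact group $M^*=\mathrm{Hom}(M,\FF_p)$ by $(g\chi)(m)=\chi(g\cdot m)$. Let $R_0$ be the set of $\chi$ that are non-zero on at least one of the finitely many functions $m(u,s,\varnothing)$ with $s\in S_1$. Call $T\subseteq M^*$ \emph{thick} if it is disjoint from $R_0$ and if, for every $\chi\in T$, we have $g\chi\in T$ for at least a third of the $g\in\Gamma$.

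\begin{lemma}\label{lem:prune}
Let $\nu$ be a probability measure on $M^*$ such that $\nu(R_0)\leq\varepsilon$ and $|\nu(gD)-\nu(D)|\leq\varepsilon$ for all $g\in\Gamma$ and all Borel sets $D$. Then there is a thick Borel set of measure at least $1-7\varepsilon$.
\end{lemma}

\begin{proof}
Let $R_{i+1}$ consist of $R_i$ and of all $\chi$ such that $g\chi\in R_i$ for more than two thirds of the $g\in\Gamma$. The complement of $R=\bigcup_iR_i$ is thick. Write $\iota(\chi)$ for the least $i$ with $\chi\in R_i$, or $\infty$ if there is none, and put $D_g=\{\chi\in R:\iota(g\chi)<\iota(\chi)\}$. As $g$ is an involution, $D_g$ and $gD_g$ are disjoint subsets of $R$. Thus $2\nu(D_g)\leq\nu(R)+\varepsilon$. Each point of $R\setminus R_0$ lies in more than two thirds of the sets $D_g$. Averaging over $g$ gives $\frac23(\nu(R)-\varepsilon)\leq\frac12(\nu(R)+\varepsilon)$, that is, $\nu(R)\leq7\varepsilon$.
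\end{proof}

\begin{proposition}\label{prop:cross}
For every $K\geq1$ there is a position $u$ in the box of level $K$ with the following property. For $x\in S_K$, let $\delta_x\in M$ be the indicator function of the vertex $u$ of $Y_x$. If $\chi$ belongs to a thick set, then $\chi(\delta_x)=0$ for at least half of the $x\in S_K$.
\end{proposition}

Here $\delta_x=m(u,x,\theta)$, where $\theta$ encodes $*$. Assume the proposition for a moment, and suppose that $H$ has the Haagerup property. Let $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$ be a positive definite function vanishing at infinity, with $\|\xi\|=1$. Let $\nu$ be the spectral measure of $\xi$ for $\pi|_M$. For $g\in\Gamma$ and $m\in M$ we have
$$|\nu(gD)-\nu(D)|\leq2\|\pi(g)\xi-\xi\|,\qquad \nu\{\chi:\chi(m)=0\}=\frac1p\sum_{z\in\FF_p}\varphi(zm).$$
We can therefore choose $\varphi$ so that Lemma~\ref{lem:prune} applies with $\varepsilon=1/20$, giving a thick set of measure greater than $1/2$. On the other hand, $\varphi$ vanishes at infinity, so for large $K$ we have $\nu\{\chi:\chi(\delta_x)=0\}\leq2/p$ for all $x\in S_K$. By Markov's inequality, the set of $\chi$ that vanish on at least half of these $\delta_x$ has measure at most $4/p<1/2$. This contradicts the proposition.

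\bigskip
It remains to prove Proposition~\ref{prop:cross}. Fix $K$ and a thick set $T$. We shall move a walker from the top of the box of level $K$ to the bottom, while updating an element $\chi\in T$ and shrinking a non-empty set $A\subseteq S_K$. A box $B$ of level $k$ is called \emph{spread} (for the current set $A$) if
$$|\{x\in A:s_B(x)=s\}|\leq e^{2\kappa r^k}\,|A|/|S_k|\qquad\text{for all }s\in S_k.$$

The walk consists of \emph{stages} $k=K,\ldots,1$. During stage $k$ the walker stays in one bottom box $B_k$ of level $k$. It starts in the first layer of cells of $B_k$, descends $L_k$ vertical links and ascends none. For $k\geq2$ it ends the stage in $B_{k-1}$, which is a child of $B_k$. At any moment of stage $k$, put $m_x=m(u,s_{B_k}(x),\theta)$, where $u$ is the position of the walker in $B_k$ and $\theta$ is the code of $B_k$ in $Y_x$, deprived of one initial symbol for each link descended during this stage. By~\eqref{eq:zoom}, the function $m_x$ does not change when we pass from the end of one stage to the beginning of the next. We shall maintain the condition
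\begin{equation}\label{eq:alive}
\chi\in T\qquad\text{and}\qquad\chi(m_x)\neq0\ \text{ for all }x\in A.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that~\eqref{eq:alive} holds and that the walker is about to cross an edge whose one or two cells are spread. Then~\eqref{eq:alive} holds after the crossing, once we replace $\chi$ by a suitable $g\chi$ and $A$ by a subset of size at least $|A|/144$.
\end{lemma}

\begin{proof}
Call $g\in\Gamma$ \emph{available} if $g\chi\in T$. Let $\alpha(a)$ be the proportion of $\omega$ such that $(a,\omega)$ is available, and let $\bar\alpha\geq1/3$ be its average over $Q$. Consider a spoke in direction $e$ in a spread cell $v$. The proportion of $g\in\Gamma$ that are available and whose letter is carried by this spoke in $Y_x$ is
$$\frac1{|Q|}\sum\big\{\alpha(a): s_v(x)\text{ sends }a\text{ to }e\big\}.$$
For a uniform seed, this differs from $\bar\alpha/6$ by more than $1/36$ with probability at most $2e^{-|Q|/648}$. Since $v$ is spread, this happens for a proportion at most $2e^{2\kappa-|Q|/648}<1/4$ of the $x\in A$.

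Apply this to our edge if it is a spoke, and to the two adjacent spokes if it is a link. For at least half of the $x\in A$, the proportion of $g$ that are available and whose letter is carried by our edge is then at least $\bar\alpha/6-1/36$ in the first case and $\bar\alpha-2(\bar\alpha/6+1/36)$ in the second. Both numbers are at least $1/36$.

Fix such an $x$ and let $m'_x$ be its function after the crossing. If the edge is untagged, then $(g\chi)(m'_x)=\chi(m_x)\neq0$ for all these $g$, by~\eqref{eq:plain}. Otherwise~\eqref{eq:read} expresses $(g\chi)(m'_x)$ as a linear form in $\omega$ that does not depend on the letter and has $\chi(m_x)$ among its coefficients. This form vanishes for a proportion at most $1/(p-1)=1/72$ of all $\omega$. In both cases, a proportion at least $1/72$ of the $g\in\Gamma$ are available and satisfy $(g\chi)(m'_x)\neq0$. Hence a single $g$ works for at least $|A|/144$ elements $x$.
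\end{proof}

We must now keep the walker on spread cells. A \emph{route} of level $k$ is a sequence of columns $c_0,c_1,\ldots$ with $\|c_{j+1}-c_j\|_\infty\leq1$. Its $j$-th \emph{slab} consists of the boxes of level $k$ and layer $j$ whose column lies in the rectangle spanned by $c_j$ and $c_{j+1}$. There are at most four of them. By a child of a slab we mean a child of one of its boxes.

\begin{lemma}\label{lem:open}
Suppose that the boxes of a slab of level $k+1$ are spread. Then there is $A'\subseteq A$ with $|A'|\geq2^{-4b-1}|A|$, and we can declare at most $12r$ children of the slab to be \emph{bad}, including the holes, so that every other child $B$ satisfies
\begin{equation}\label{eq:light}
|\{x\in A':s_B(x)=s\}|\leq e^{\kappa r^k}\,|A|/|S_k|\qquad\text{for all }s\in S_k.
\end{equation}
\end{lemma}

\begin{proof}
For a child $B$, let $U_B$ be the set of seeds taken by $s_B$ more than $e^{\kappa r^k}|A|/|S_k|$ times on $A$. Then $|U_B|/|S_k|\leq e^{-\kappa r^k}$. Say that $B$ is \emph{heavy} for $x$ if $s_B(x)\in U_B$. We have $|S_k|^{-r/4}\leq e^{-3\kappa r^{k+1}}$ by the choice of $Q$. Therefore Lemma~\ref{lem:maps} shows that a given box of the slab has $3r$ or more heavy children for a proportion at most
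$$e^{2\kappa r^{k+1}}\cdot2^b\cdot2e^{-3\kappa r^{k+1}}\leq1/8$$
of the $x\in A$. Discard these $x$ for every box of the slab. At least half of $A$ remains. Sort the remaining $x$ according to their set of heavy children, for which there are at most $2^{4b}$ possibilities, and let $A'$ be the largest class. The bad children are the heavy ones for this class, together with the holes.
\end{proof}

We refer to this operation, followed by the replacement of $A$ by $A'$, as \emph{opening} the slab.

\medskip
Consider next a slab of level $k+1$ spanned by the columns $c,c'$, with at most $12r$ bad children. Let $\ell$ be one of the $w^2$ columns of level $k$ inside $c$, and $\ell'$ one of those inside $c'$. They define the \emph{segment}
$$\ell_i=\Big\lfloor\ell+\frac i{r-1}(\ell'-\ell)\Big\rfloor\quad(0\leq i\leq r-1),\qquad\ell_r=\ell',$$
where integer parts are taken coordinatewise. Since $\|\ell'-\ell\|_\infty\leq2w-1=r-1$, this is a piece of a route of level $k$. Its $r$ slabs consist of children of the given slab, and the last of them is a single box. The segment is \emph{clear} if its slabs contain no bad child. The column $\ell$ is \emph{safe} for the given slab if the segment is clear for at least two thirds of the $\ell'$.

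\begin{lemma}\label{lem:safe}
At least $7/10$ of the columns $\ell$ are safe.
\end{lemma}

\begin{proof}
Choose $\ell,\ell'$ independently and uniformly. A given child in the $i$-th of the $r$ layers can belong to a slab of the segment only if its column is within distance one of $\ell_i$. This confines each coordinate of $\ell+\frac i{r-1}(\ell'-\ell)$ to a half-open interval of length~$3$. One of $\ell,\ell'$ has coefficient at least $1/2$ in this convex combination. Conditioning on the other, we see that the probability is at most $(6/w)^2$. Hence the segment fails to be clear with probability at most $12r(6/w)^2=1728/r<1/10$, and Markov's inequality concludes.
\end{proof}

Since $2/3+7/10>1$, we obtain the following \emph{extension rule}. If $\ell$ is safe for a slab, and the bad children of the next slab are known, then some clear segment leads from $\ell$ to a column that is safe for the next slab. If there is no next slab, the rule simply takes any clear segment.

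\bigskip
We now construct routes of all levels, the one of level $k$ having slabs $0,\ldots,r^{K-k}-1$. At level $K$ we take $c_0=c_1=0$. As a \emph{preparation}, do the following for $k=K,\ldots,1$ in turn. In the slabs $0$ and $1$ of level $k$ (only the slab $0$ if $k=K$), declare just the holes to be bad. Choose a safe column for the slab $0$, and use the extension rule to construct the route of level $k-1$ through this slab. These choices depend on $K$ only. Let $u$ be the centre of the cell in layer $0$ at which the route of level $0$ begins.

Suppose for a contradiction that some $\chi\in T$ is non-zero on more than half of the corresponding $\delta_x$. Let $A$ be the set of these $x$ and put the walker at $u$. Then~\eqref{eq:alive} holds. Moreover, every box satisfies~\eqref{eq:light} with $A'=A$, since $s_B$ is uniformly distributed on $S_K$. We can thus regard the slabs treated in the preparation as having been opened. For $t=0,\ldots,r^K-2$, \emph{round} $t$ consists of two operations.

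\smallskip\noindent
(a) Suppose that $t=(j-2)r^k+r^{k-1}$ for some $1\leq k<K$ and $2\leq j\leq r^{K-k}$. Then open the slab $j$ of level $k$, if it exists, and extend the route of level $k-1$ through the slab $j-1$ by the extension rule. There is at most one such pair $(k,j)$, because $r^{k-1}$ is the largest power of $r$ dividing $t$.

\smallskip\noindent
(b) With $(c_t)$ denoting the route of level $0$, move the walker from the centre of the cell $(c_t,t)$ to that of $(c_{t+1},t)$ inside the slab $t$, and then down to the centre of $(c_{t+1},t+1)$. This involves at most nine edges. Apply Lemma~\ref{lem:step} to each of them.

\smallskip
Let us check by induction on $t$ that all this is possible. Each round divides $|A|$ by at most $\Lambda$. Consider the slab $j$ of level $k<K$ and put $J=\lfloor j/r\rfloor$. Apart from the preparation, this slab is needed only in round $(j-2)r^k+r^{k-1}$ if $k\geq1$, and in rounds $j-1$ and $j$ if $k=0$. It is constructed in the preparation if $J=0$, and otherwise in round $(J-1)r^{k+1}+r^k\leq(j-r+1)r^k$. Thus it is known when it is needed.

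Its boxes are children of the slab $J$ of level $k+1$, and they are not bad. That slab was opened in the preparation if $J\leq1$, and otherwise after round $(J-2)r^{k+1}$. Our slab is used before round $(J+1)r^{k+1}$. From the beginning of that opening until this use, $|A|$ has therefore been divided by at most $\Lambda^{3r^{k+1}}=e^{\kappa r^k}$. By~\eqref{eq:light}, the boxes of our slab are spread whenever they are used, so that Lemmas~\ref{lem:step} and~\ref{lem:open} apply.

Finally, the slabs avoid the holes at every level, so the walker visits only present cells. The last slab of level $k$ is a single box $B_k$, and it contains the walker during the last $r^k$ layers of cells. Hence the walk is indeed divided into stages as described.

At the end of stage $1$, the set $A$ is still non-empty and each $m_x$ has the form $m(u',s,\varnothing)$ with $s\in S_1$. Now~\eqref{eq:alive} says that $\chi$ lies both in $T$ and in $R_0$, which is absurd. This proves Proposition~\ref{prop:cross} and hence Theorem~\ref{main}.\qed

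\section{Comments}
For $d=3$ our system is a free minimal subshift. The commutator subgroup of the full group of such a system is simple~\cite{Matui} and finitely generated~\cite{CJN}. It is also sofic, as Elek and Monod deduce in~\cite{EM} from~\cite{ES}. In our example it cannot have the Haagerup property, because this property is preserved by extensions with amenable quotient~\cite[6.1.6]{CCJJV}. This justifies the first comment. Notice that the finitely generated subgroup $G$ appearing in the proof is instead residually finite, as it acts faithfully on a disjoint union of finite invariant sets.

\bigskip
Concerning the second comment, Cornulier--Stalder--Valette~\cite{CSV} proved that the standard wreath product of two groups with the Haagerup property has it again. Chifan--Ioana~\cite{CI} showed that permutational wreath products can fail to have it, but their examples start from a quotient group that already fails. Our proof needs no such input. It uses the linear relations~\eqref{eq:read} and~\eqref{eq:zoom}, and it yields a statement about a positive proportion of the lamps $\delta_x$, without singling out any of them. In this respect it resembles the obstructions by probability measures of Tessera~\cite{Tessera}. We do not know whether $H$ has an infinite subset with relative property~(T) in the sense of~\cite{Cornulier}.

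\bigskip
As for the third comment, the dimension is essential in Lemma~\ref{lem:safe}. A box lasts $r$ times longer than its children, and this is why the number of bad children is of order $r$. A random segment meets each of them with probability of order $r^{-2}$ in space, but of order $r^{-1}$ in the plane, where they can form a wall. Among free minimal Cantor $\ZZ^d$-systems, the full group thus always has the Haagerup property for $d=1$ by~\cite{JM}, it can fail to have it for $d\geq3$, and only $d=2$ remains undecided.

\end{document}
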